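\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Oblique Porosity, Partial Derivatives and Pansu Differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75, 26B05, 43A80, 53C17}
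\keywords{Pansu differentiability, porous set, partial derivative, Carnot group}

\begin{abstract}
Pinamonti and Speight proved that, for a Lipschitz function on a Carnot group, existence of the horizontal partial derivatives implies Pansu differentiability outside a $\sigma$-porous set. We investigate the optimal exceptional sets. For arbitrary maps, assumed Lipschitz only at the point considered, we show that they are exactly the $\sigma$-porous sets. For Lipschitz maps between Carnot groups we show that they form a strictly smaller class, negligible on every regular hypersurface. We identify this class exactly for Euclidean spaces, Heisenberg groups, all Carnot groups of rank two and several other families: it is generated by sets which are porous, but not in the directions of the axes.
\end{abstract}

\maketitle

\section{Introduction}

Carnot groups are nilpotent Lie groups carrying dilations and a compatible left invariant length distance. Their translations and dilations give a notion of derivative, and Pansu's theorem \cite{Pan89} states that Lipschitz maps between them are differentiable almost everywhere. One can prove this in two steps. First, the partial derivatives along a basis $X_1,\dots,X_m$ of the horizontal layer exist almost everywhere, by Fubini's theorem and differentiability of Lipschitz curves. Then one passes from partial derivatives to differentiability.

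This paper concerns the set where the second step fails. For a map $f$ on a Carnot group $\G$, let $\Ex(f)$ be the set of points at which $f$ is Lipschitz and has all horizontal partial derivatives, but is not Pansu differentiable (Definition \ref{defdiff}).

Bessis and Clarke \cite{BC99} showed that $\Ex(f)$ is $\sigma$-porous when $f\colon\R^m\to\R$ is Lipschitz. Preiss and Zaj\'{\i}\v{c}ek \cite{PZ01} obtained a version for separable Banach spaces, and Zaj\'{\i}\v{c}ek \cite{Zaj14,Zaj23} later removed the global Lipschitz assumption in the Banach space setting. Pinamonti and Speight \cite{PS17} proved that $\Ex(f)$ is $\sigma$-porous for Lipschitz $f\colon\G\to\R$ and asked about other targets. Magnani, Pinamonti and Speight \cite{MPS} answered this for Lipschitz maps from subsets of $\G$ to Banach homogeneous groups. Smaller exceptional sets are known in Banach spaces if derivatives are assumed to exist in \emph{all} directions \cite{NZ03}. With only partial derivatives we know of no improvement on $\sigma$-porosity, even in $\R^2$.

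Our results are as follows. We assume $m\ge2$, since $\Ex(f)$ is empty if $\G=\R$.

We first drop the Lipschitz assumption. Theorem \ref{arbitrary} states that $\Ex(f)$ is $\sigma$-porous for \emph{every} map from $\G$ to a topological group with a homogeneous distance. The target need not be nilpotent, separable or complete. In this generality nothing better is true, because every porous set lies in $\Ex(f)$ for some real function $f$ (Example \ref{spikes}). The proof builds on ideas from \cite{PS17,MPS,Zaj14}.

Our main results show that for Lipschitz maps between Carnot groups $\sigma$-porosity is not optimal. The holes can be chosen to avoid not only the set, but also long segments through its points in the directions $X_1,\dots,X_m$. If the segments are $K$ times as long as the distance to the hole, we speak of $K$-porosity (Definition \ref{defnew}). Theorem \ref{Kporous} states that, in every Carnot group, $\Ex(f)$ is $\sigma$-$K$-porous for every $K$. Consequently $\Ex(f)$ meets each regular hypersurface $S$ in a set which is $\sigma$-porous \emph{relative to $S$} (Corollary \ref{hypersurface}). Since hyperplanes are themselves porous, this strictly improves the conclusions of \cite{BC99} and \cite{PS17}.

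We then look for the exact class. Call a set \emph{obliquely porous} if it lies in a closed set $F$ which, at each point of the set, is porous but not porous in any of the directions $\pm X_i$. Such a set is contained in $\Ex(\dist(\cdot,F))$, and it can have full Hausdorff dimension (Example \ref{big}). Theorem \ref{exact} gives the converse: \emph{a set is covered by countably many sets $\Ex(f)$, with $f$ Lipschitz, if and only if it is $\sigma$-obliquely porous}. This is proved under the algebraic condition \eqref{condition}, which holds with any basis in Euclidean spaces, Heisenberg groups, groups of Heisenberg type, groups of rank two and any step, and groups of rank three and step two.

We have not been able to remove \eqref{condition}. In the remaining cases, such as the free group of step two on four generators, we prove only that the optimal class contains the $\sigma$-obliquely porous sets and is contained in the $\sigma$-$K$-porous sets for every $K$.

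Both theorems on Lipschitz maps are proved by blowing up. If suitable holes are missing, the limit functions are constant along many lines, and a rigidity statement (Lemma \ref{covered} or Proposition \ref{rigidity}) shows that they are constant. Our use of the adjoint representation to find new invariant directions is in the spirit of Ambrosio, Kleiner and Le Donne \cite{AKL09}. Distance functions are the standard way to turn porosity into non-differentiability; see \cite{PS17b} for Carnot groups.

\section{Preliminaries}

Background for this section can be found in \cite{BLU,Hei01,Zaj05}.

\subsection{Carnot groups}

A \emph{Carnot group} of step $s$ is a connected, simply connected Lie group $\G$ with Lie algebra $\mathfrak g=V_1\oplus\dots\oplus V_s$, where $[V_1,V_k]=V_{k+1}$ for $k<s$ and $[V_1,V_s]=\{0\}$. Its \emph{rank} is $m=\dim V_1$. We fix a basis $X_1,\dots,X_m$ of $V_1$, extend it to a basis adapted to the layers, and use exponential coordinates $x=(x_1,\dots,x_n)$. The identity is $0$ and the dilations are $\delta_r$.

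Let $d$ be the Carnot-Carath\'eodory distance for which $X_1,\dots,X_m$ are orthonormal. Write $d(x)=d(x,0)$, and $B(x,r)$ for open balls. The distance is left invariant and is multiplied by $r$ under $\delta_r$. Closed balls are compact, and balls of radius $r$ have Lebesgue measure proportional to $r^Q$, where $Q=\sum k\dim V_k$. The map $x\mapsto(x_1,\dots,x_m)$ is a $1$-Lipschitz homomorphism onto $\R^m$. Put
\[
\Gamma=\bigcup_{i=1}^m\exp(\R X_i),\qquad \Gamma(r)=\bigcup_{i=1}^m\exp([-r,r]X_i).
\]
We call $z\Gamma$ the \emph{cross} centred at $z$. The next lemma is \cite[Theorem 19.2.1]{BLU}, in the form used in \cite{PS17}.

\begin{lemma}\label{path}
There are constants $M$ and $C$ such that each $u\in\G$ can be written as $\exp(t_1X_{i_1})\cdots\exp(t_MX_{i_M})$ with $\sum|t_j|\le Cd(u)$.
\end{lemma}

\subsection{Partial derivatives and Pansu differentiability}

By a \emph{homogeneous metric group} we mean a group $\M$ with a left invariant distance $\rho$, for which multiplication and inversion are continuous, and with automorphisms $\delta_r$, $r>0$, satisfying $\delta_r\delta_{r'}=\delta_{rr'}$ and $\rho(\delta_ra,\delta_rb)=r\rho(a,b)$. Examples are Carnot groups, normed spaces, the Banach homogeneous groups used in \cite{MPS} and the metric scalable groups of \cite{LLM}. A homomorphism $\G\to\M$ commuting with dilations is called \emph{group linear}. Such maps are Lipschitz by Lemma \ref{path}. For $f\colon\G\to\M$, $x\in\G$ and $r>0$, define
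\[
f_{x,r}(u)=\delta_{1/r}\big(f(x)^{-1}f(x\delta_ru)\big).
\]

\begin{definition}\label{defdiff}
The map $f$ is \emph{Lipschitz at $x$} if $\rho(f(y),f(x))=O(d(y,x))$ as $y\to x$. It \emph{has partial derivatives at $x$} if the limits
\[
\partial_Xf(x)=\lim_{t\downarrow0}f_{x,t}(\exp X),\qquad X\in\{\pm X_1,\dots,\pm X_m\},
\]
exist and $\partial_{-X}f(x)=(\partial_Xf(x))^{-1}$. It is \emph{(Pansu) differentiable at $x$} if $f_{x,r}$ converges uniformly on bounded sets to a group linear map as $r\downarrow0$.

We write $\Ex(f)$ for the set of points having the first two properties but not the third.
\end{definition}

Differentiability implies the other two properties. For a real function and $Y\in\mathfrak g$, we write $Yf(x)$ for the derivative of $t\mapsto f(x\exp tY)$ at $0$. If $f$ has partial derivatives at $x$, the only candidate for its differential is
\begin{equation}\label{ell}
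\ell(u)=\sum_{i=1}^m u_i\,X_if(x).
\end{equation}
We will use Pansu's theorem \cite{Pan89} in the following form: a locally Lipschitz real function on an open subset of a Carnot group is differentiable almost everywhere.

If $f\colon\G\to\R$ is Lipschitz, $\Tan(f,x)$ denotes the set of locally uniform limits of sequences $f_{x,r_k}$ with $r_k\to0$. It is invariant under $g\mapsto g_{0,r}$. If $f$ has partial derivatives at $x$, then every $g\in\Tan(f,x)$ agrees with $\ell$ on $\Gamma$. In that case, by the Arzel\`a-Ascoli theorem, $f$ is differentiable at $x$ exactly when $\Tan(f,x)=\{\ell\}$.

The next lemma reduces Carnot group targets to real ones.

\begin{lemma}\label{reduction}
Let $f\colon\G\to\widetilde\G$ be a Lipschitz map into a Carnot group and let $f_1,\dots,f_{\widetilde m}$ be its coordinates in the first layer. Then $\Ex(f)\subset\bigcup_j\Ex(f_j)$.
\end{lemma}

\begin{proof}
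Wherever $f$ has partial derivatives, so does each $f_j$. Suppose that all the $f_j$ are differentiable at $x$, and let $g$ be a locally uniform limit of a sequence $f_{x,r_k}$, $r_k\to0$. The curve $t\mapsto g(u\exp tX_i)$ is Lipschitz, hence horizontal. Its projection to the first layer has constant velocity $Y_i=(X_if_j(x))_j$. Therefore $g(u\exp tX_i)=g(u)\exp(tY_i)$ for all $u$, $t$ and $i$. By Lemma \ref{path}, $g$ is group linear and independent of the sequence. The Arzel\`a-Ascoli theorem now shows that $f$ is differentiable at $x$.
\end{proof}

\subsection{Porous sets}

A subset $P$ of a metric space is \emph{porous at $x$} if there are $\lambda>0$ and $y_k\to x$, $y_k\neq x$, with $B(y_k,\lambda d(x,y_k))\cap P=\varnothing$. It is \emph{porous} if this holds at all its points with a common $\lambda$. Porous sets are nowhere dense, and null for doubling measures. The prefix $\sigma$ will always indicate a countable union. We introduce two stronger notions.

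\begin{definition}\label{defnew}
Let $K\ge0$. A set $P\subset\G$ is \emph{$K$-porous at $x$} if there are $\lambda>0$ and $y_k\to x$ such that, with $r_k=d(x,y_k)>0$,
\[
B(y_k,\lambda r_k)\cap P\,\Gamma(Kr_k)=\varnothing\quad\text{for all }k.
\]
It is \emph{$K$-porous} if this holds at all its points with a common $\lambda$.

A set $E\subset\G$ is \emph{obliquely porous} if there is a closed set $F\supset E$ such that, for every $x\in E$, the set $F$ is porous at $x$ and
\[
\dist(x\exp tX_i,F)=o(|t|)\quad\text{as }t\to0,\qquad 1\le i\le m.
\]
\end{definition}

The case $K=0$ is ordinary porosity. For any $P$, the points of $P$ at which $P$ is $K$-porous form a $\sigma$-$K$-porous set, as one sees by sorting them according to $\lambda$.

\section{Arbitrary maps}

Without a global Lipschitz condition, any porous set can be exceptional.

\begin{example}\label{spikes}
Let $P\subset\G$ be nonempty and porous. Crosses are nowhere dense, so we can choose inductively a countable dense set $D$ meeting each line $y\exp(\R X_i)$ at most once. Let $f=\dist(\cdot,P)$ on $D$ and $f=0$ elsewhere.

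If $x\in P$ then $|f(y)|\le d(x,y)$ for all $y$, and $f$ vanishes at all but finitely many points of $x\Gamma$. So $f$ is Lipschitz at $x$ and its partial derivatives there are zero. However, a hole $B(y_k,\lambda r_k)$ contains a point of $D$ at which $f\ge\lambda r_k/2$. Hence $P\subset\Ex(f)$.
\end{example}

The following theorem therefore shows that the sets $\Ex(f)$, with $f$ arbitrary, generate precisely the $\sigma$-ideal of $\sigma$-porous sets.

\begin{theorem}\label{arbitrary}
Let $\M$ be a homogeneous metric group and $f\colon\G\to\M$ any map. Then $\Ex(f)$ is $\sigma$-porous.
\end{theorem}

\begin{proof}
Throughout the proof $X$ ranges over $\{\pm X_1,\dots,\pm X_m\}$. For positive rationals $\Lambda,\eps,\eta$, let $P(\Lambda,\eps,\eta)$ be the set of points $z$ at which $f$ has partial derivatives and
\begin{align*}
\rho(f(y),f(z))&\le\Lambda d(y,z)&&\text{if }d(y,z)\le\eta,\\
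\rho(f_{z,t}(\exp X),\partial_Xf(z))&\le\eps&&\text{if }0<t\le\eta.
\end{align*}
From each of these sets take the points at which it is porous. Their union $N$ is $\sigma$-porous.

Suppose $x\notin N$, and $f$ is Lipschitz and has partial derivatives at $x$. There is $\Lambda$ such that, for each rational $\eps>0$, the point $x$ lies in some $P_\eps=P(\Lambda,\eps,\eta)$. This set is not porous at $x$. Hence, given $u\in\G$ and $r_k\to0$, there are $w_k\to u$ with $x\delta_{r_k}w_k\in P_\eps$. Comparing values of $f$ with those at these points gives
\begin{equation}\label{equi}
\limsup_k\rho\big(f_{x,r_k}(u_k),f_{x,r_k}(v_k)\big)\le\Lambda d(u,v)\quad\text{if }u_k\to u,\ v_k\to v.
\end{equation}
We also record the identity
\begin{equation}\label{cocycle}
f_{x,r}(w\exp tX)=f_{x,r}(w)\,\delta_t\big(f_{x\delta_rw,\,rt}(\exp X)\big),\qquad t>0.
\end{equation}
The next claim replaces separability of the target. The idea comes from \cite{Zaj14}.

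\begin{claim}\label{close}
If $z_k\in P_\eps$ and $z_k\to x$, then $\limsup_k\rho(\partial_Xf(z_k),\partial_Xf(x))\le\eps$.
\end{claim}

\begin{proof}
Write $z_k=x\delta_{\tau_k}w_k$ with $\tau_k\to0$ and $w_k\to0$. By \eqref{equi}, $f_{x,\tau_k}(w_k)$ tends to the identity and $f_{x,\tau_k}(w_k\exp X)\to\partial_Xf(x)$. Thus \eqref{cocycle} with $t=1$ gives $f_{z_k,\tau_k}(\exp X)\to\partial_Xf(x)$. For large $k$, the left side is within $\eps$ of $\partial_Xf(z_k)$.
\end{proof}

Suppose $L(u)=\lim_{r\downarrow0}f_{x,r}(u)$ exists for some $u$, as it does for $u=0$. Let $t>0$ and $r_k\to0$, and choose $w_k\to u$ with $z_k=x\delta_{r_k}w_k\in P_\eps$. Then $f_{x,r_k}(w_k)\to L(u)$ by \eqref{equi}. By \eqref{cocycle}, left invariance and Claim \ref{close},
\[
\limsup_k\rho\big(f_{x,r_k}(w_k\exp tX),\,f_{x,r_k}(w_k)\,\delta_t\partial_Xf(x)\big)\le2t\eps.
\]
By \eqref{equi} and continuity of multiplication, the same bound holds with $u$ in place of $w_k$. Since $\eps$ is arbitrary, $L(u\exp tX)$ exists and equals $L(u)\,\delta_t\partial_Xf(x)$.

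Lemma \ref{path} now shows that $L$ is defined on all of $\G$ and is a homomorphism. It commutes with dilations because $f_{x,r}(\delta_tu)=\delta_tf_{x,rt}(u)$. Finally, \eqref{equi} shows that $L$ is continuous and that $f_{x,r_k}(u_k)\to L(u)$ whenever $u_k\to u$. So the convergence is uniform on bounded sets, and $x\notin\Ex(f)$.
\end{proof}

\begin{remark}
The relation between $\partial_{X}f$ and $\partial_{-X}f$ was not used. The theorem also applies to a Lipschitz map from a subset $A\subset\G$ into a complete target, the setting of \cite{MPS}. Extend the map to $\overline A$ and compose with any nearest point projection onto $\overline A$. The resulting map on $\G$ is Lipschitz at every point of $A$.
\end{remark}

\section{Lipschitz maps and $K$-porosity}

The hyperplane $\{x_1=0\}$ is porous, so it is exceptional for a function as in Example \ref{spikes}. The crosses centred on it cover $\G$, and that function is nonzero only on a countable set, which each cross almost entirely misses. In this section we show that Lipschitz maps cannot behave in this way.

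\subsection{A geometric lemma}

\begin{lemma}\label{covered}
Let $g\colon\G\to\R$ be Lipschitz. If every point of $\G$ lies on a cross on which $g$ is constant, then $g$ is constant.
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for $g$. Let $T$ be the closed set of points $z$ such that $g$ is constant on $z\Gamma$, and $F$ the closed set of points having no neighbourhood on which $g$ is constant. Suppose $F\neq\varnothing$.

The closed sets $T\exp([-k,k]X_i)$, $k\in\mathbb N$, cover $\G$. By Baire's theorem one of them contains a nonempty relatively open subset of $F$. After relabelling and translating, there is an open set $U$ with
\[
0\in F\cap U\subset T\exp(\R X_1).
\]
The map $(a,t)\mapsto a\exp(tX_1)$ is a diffeomorphism from $\{x_1=0\}\times\R$ onto $\G$. So we may take $U=U_0\exp((-\eps,\eps)X_1)$ with $U_0$ open in $\{x_1=0\}$.

If a segment $a\exp((-\eps,\eps)X_1)$, $a\in U_0$, meets $F$, then its line meets $T$ and $g$ is constant on that whole line. Otherwise $g$ is locally constant, hence constant, on the segment. Thus the continuous function
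\[
u(a\exp tX_1)=g(a),\quad\text{defined on }W=U_0\exp(\R X_1),
\]
agrees with $g$ on $U$. Let $F'$ be the set of points of $W$ near which $u$ is not constant. It is the union of the $X_1$-lines through $F\cap U$. Each of these lines meets $T$, and $u=g$ on $F'$.

\begin{claim}\label{inherit}
Let $\gamma\colon[\alpha,\beta]\to W$ be continuous and $\Lambda\ge0$. If $g\circ\gamma$ is $\Lambda$-Lipschitz, then so is $u\circ\gamma$.
\end{claim}

\begin{proof}
It suffices to compare the values at $\alpha$ and $\beta$. They are equal if $\gamma$ misses $F'$. Otherwise let $\alpha'$ and $\beta'$ be the first and last times at which $\gamma$ is in $F'$. Then $u(\gamma(\alpha))=g(\gamma(\alpha'))$ and $u(\gamma(\beta))=g(\gamma(\beta'))$.
\end{proof}

The vectors $Y_{j,t}=e^{t\ad X_1}X_j$ depend polynomially on $t$. Since $u$ and $W$ are invariant under the flow of $X_1$,
\begin{equation}\label{twist}
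u(y\exp\tau Y_{j,t})=u\big(y\exp(tX_1)\exp(\tau X_j)\big)
\end{equation}
whenever either side is defined. By Claim \ref{inherit}, this expression is $L$-Lipschitz in $\tau$ on any interval where it is defined.

Let $\mathfrak w\supset V_1$ be the span of all the $Y_{j,t}$, and choose a basis of $\mathfrak w$ among them. Let $\mathbb F$ be the free Carnot group of step $s$ with first layer $\mathfrak w$. Let $\pi\colon\mathbb F\to\G$ be the homomorphism induced by the inclusion $\mathfrak w\subset\mathfrak g$. It is surjective and open. By Lemma \ref{path} in $\mathbb F$, the function $u\circ\pi$ is locally Lipschitz on $\pi^{-1}(W)$, hence differentiable almost everywhere.

Let $y$ be the image of a point of differentiability. The differential there is given by the linear form $Y\mapsto Yu(y)$ on $\mathfrak w$. For each $j$, the function $t\mapsto Y_{j,t}u(y)$ is therefore a polynomial. It is bounded by $L$, so it is constant.

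This constant is zero. That is clear if $y\notin F'$. If $y\in F'$, choose $t$ with $y\exp(tX_1)\in T$. Then Claim \ref{inherit} with $\Lambda=0$ shows that \eqref{twist} is constant for small $\tau$.

Hence the differential of $u\circ\pi$ vanishes almost everywhere, so $u\circ\pi$ is locally constant. As $\pi$ is open, $u$ is locally constant. This contradicts $0\in F'$.
\end{proof}

\subsection{From crosses to differentiability}

\begin{theorem}\label{Kporous}
Let $f$ be a Lipschitz map from $\G$ to a Carnot group. Then $\Ex(f)$ is $\sigma$-$K$-porous for every $K\ge0$.
\end{theorem}

\begin{proof}
By Lemma \ref{reduction} we may assume that $f$ is real valued. For $a\in\mathbb Q^m$ and positive rationals $\eps,\eta$, let $P(a,\eps,\eta)$ be the set of $z$ such that
\[
|f(z\exp tX_i)-f(z)-a_it|\le\eps|t|\quad\text{for }|t|\le\eta,\ 1\le i\le m.
\]
From each of these sets take the points at which it is $K$-porous. Their union $N$ is $\sigma$-$K$-porous.

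Suppose $x\notin N$ and $f$ has partial derivatives at $x$. Choose sets $P_l=P(a^l,1/l,\eta_l)$ containing $x$, with $a^l_i\to X_if(x)$ as $l\to\infty$. Let $g=\lim_kf_{x,r_k}\in\Tan(f,x)$ and let $\ell$ be as in \eqref{ell}. We show that every $y\in\G$ lies on a cross on which $g-\ell$ is constant. For $y=0$ the cross $\Gamma$ will do, so let $y\neq0$.

Since $P_l$ is not $K$-porous at $x$, the ball $B(x\delta_{r_k}y,\,r_kd(y)/l)$ meets $P_l\,\Gamma(Kr_kd(y))$ for all large $k$. Choose such a $k=k(l)\ge l$ with $lr_k\le\eta_l$. We obtain $z_l\in\G$ and $v_l\in\Gamma(Kd(y))$ with $x\delta_{r_k}z_l\in P_l$ and $d(y,z_lv_l)\le d(y)/l$. In particular,
\[
|f_{x,r_{k(l)}}(z_l\exp tX_i)-f_{x,r_{k(l)}}(z_l)-a^l_it|\le|t|/l\quad\text{for }|t|\le l.
\]
The points $z_l$ and $v_l$ are bounded, so along a subsequence $z_l\to z$ and $v_l\to v\in\Gamma$. Then $y=zv$, and $g(z\exp tX_i)=g(z)+tX_if(x)$ for all $t$ and $i$. Thus $g-\ell$ is constant on the cross $z\Gamma$, which contains $y$.

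Lemma \ref{covered} gives $g=\ell$. Hence $f$ is differentiable at $x$, and $\Ex(f)\subset N$.
\end{proof}

By a \emph{regular hypersurface} we mean the zero set $S$ of a continuous real function $\varphi$ on an open subset of $\G$, where $\varphi$ has a nonzero Pansu differential at every point of $S$. This includes the usual intrinsic $C^1$ hypersurfaces.

\begin{corollary}\label{hypersurface}
Let $f$ be a Lipschitz map from $\G$ to a Carnot group and let $S$ be a regular hypersurface. Then $\Ex(f)\cap S$ is $\sigma$-porous in the metric space $(S,d)$. In particular it is meagre in $S$ and null for every doubling measure on $S$.
\end{corollary}

\begin{proof}
Put $K=2\sqrt m$. By Theorem \ref{Kporous}, it suffices to show that $P\cap S$ is porous in $S$ whenever $P$ is $K$-porous, say with constant $\lambda$. Choose $c>0$ such that $d(\exp(tX_i)v\exp(-tX_i))<\lambda$ for $d(v)<c$, $|t|\le K$ and all $i$.

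Let $x\in P\cap S$ and take $y_k,r_k$ from Definition \ref{defnew}. Let $\ell$ be the differential of $\varphi$ at $x$ and $b=|(X_i\varphi(x))_i|>0$. Choose $i$ with $|X_i\varphi(x)|\ge b/\sqrt m$. If $d(u)=1$ then $|\ell(u)|\le b$, so the two numbers $\ell(u\exp(\pm KX_i))$ have opposite signs and modulus at least $b$. By differentiability and the intermediate value theorem, for large $k$ there is $|t_k|\le K$ with $y_k'=y_k\exp(t_kr_kX_i)\in S$.

If $z\in P\cap B(y_k',cr_k)$, then $z\exp(-t_kr_kX_i)$ lies in both $P\,\Gamma(Kr_k)$ and $B(y_k,\lambda r_k)$, which is impossible. So $B(y_k',cr_k)$ misses $P$. Since $0<d(x,y_k')\le(1+K)r_k$, the proof is complete.
\end{proof}

By Baire's theorem, the porous set $\{x_1=0\}$ therefore cannot be covered by countably many sets $\Ex(f)$ with $f$ Lipschitz.

\section{Oblique porosity and the exact exceptional sets}

Let $E$ be a nonempty obliquely porous set and let $F$ be as in Definition \ref{defnew}. At each point of $E$ the Lipschitz function $\dist(\cdot,F)$ has vanishing partial derivatives. Since $F$ is porous there, the zero map is not its differential. Hence, in every Carnot group,
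\begin{equation}\label{easy}
E\subset\Ex(\dist(\cdot,F)).
\end{equation}
Such sets can be large, so the preceding results cannot be strengthened to a bound on dimension.

\begin{example}\label{big}
Let $A$ be the compact set of sums $\sum_{k\ge1}a_k3^{-k}$, where $a_k\in\{0,1,2\}$ and $a_k\neq1$ whenever $k$ is a square. Put
\[
E=\{x:x_1\in A\text{ and }x_2\in A\},\qquad F=\{x:x_1\in A\text{ or }x_2\in A\}.
\]
Every cross centred in $E$ lies in $F$. When $k$ is a square, each point of $A$ is within $3^{1-k}$ of the midpoint of an open interval of length $3^{-k}$ missing $A$. So $F$ is porous at every point of $E$, and $E$ is obliquely porous.

Choosing the permitted digits independently and uniformly gives a measure $\mu$ on $A$ with $\mu(I)\le C_\eps|I|^{1-\eps}$ for all intervals $I$ and $0<\eps<1$. Left translations translate $(x_1,x_2)$ and preserve Lebesgue measure on the fibres of these coordinates. Hence $\mu\times\mu\times\mathcal L^{n-2}$ gives mass $O(r^{Q-2\eps})$ to balls of radius $r$, and $E$ has Hausdorff dimension $Q$.
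\end{example}

We will prove a converse to \eqref{easy} under the following condition:
\begin{equation}\label{condition}
\begin{gathered}
\text{for $2\le k\le s$, the layer $V_k$ is spanned by vectors, each of which}\\
\text{belongs to $[X_j,V_{k-1}]$ for all but at most one index $j$.}
\end{gathered}
\end{equation}
It is vacuous in Euclidean spaces. It holds if $m=2$, since $V_k$ is spanned by the brackets $[X_j,w]$ with $w\in V_{k-1}$. It holds if $m=3$ and $s=2$, since $V_2$ is spanned by the brackets $[X_i,X_j]$. It also holds if all but at most one of the $X_j$ satisfy $[X_j,V_{k-1}]=V_k$ for $2\le k\le s$. This last case covers every basis of a Heisenberg group or a group of Heisenberg type. It covers generic bases of any group in which some horizontal vector has that property.

\subsection{Holes which are not seen along the axes}

Let $f\colon\G\to\R$ be $1$-Lipschitz. The $1$-Lipschitz functions vanishing at $0$ form a compact metrizable space $\mathcal L$ under locally uniform convergence. We compare two subsets of $\mathcal L$:
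\begin{align*}
\mathcal T_x&=\{g_{y,1}:g\in\Tan(f,x),\ y\in\G\},\\
\mathcal S_x&=\{g_{y,1}:g\in\Tan(f,x),\ \dist(y,\Gamma)\le1\}.
\end{align*}
The first records how $f$ looks on small balls near $x$. The second records only the balls that meet the cross centred at $x$. The next result does not need \eqref{condition}.

\begin{proposition}\label{holes}
The set of $x$ for which $\mathcal T_x\not\subset\overline{\mathcal S_x}$ is $\sigma$-obliquely porous.
\end{proposition}

\begin{proof}
Fix a countable base of $\mathcal L$. For a basic open set $\mathcal O$ and $l\in\mathbb N$, consider all balls $B(w,r)$ with $r\le1/l$ and $f_{w,r}\in\mathcal O$. By the Vitali covering argument \cite[Theorem 1.2]{Hei01}, there is a disjoint subfamily $\mathcal B$ such that each of these balls meets a member of $\mathcal B$ of at least half its radius. Let $F(\mathcal O,l)$ be the complement of the union of $\mathcal B$. These are countably many closed sets. We show that each $x$ with $\mathcal T_x\not\subset\overline{\mathcal S_x}$ lies in one of them and satisfies there the two requirements in the definition of oblique porosity.

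Choose a basic set $\mathcal O$ which meets $\mathcal T_x$ and whose closure misses $\mathcal S_x$. For every $K\ge0$ there is $\eta_K>0$ such that
\begin{equation}\label{unseen}
r\le\eta_K\ \text{ and }\ f_{w,r}\in\mathcal O\quad\Longrightarrow\quad\dist(w,x\Gamma(Kr))>r.
\end{equation}
Otherwise there would be $r_k\to0$ and $y_k$ with $\dist(y_k,\Gamma(K))\le1$ and $(f_{x,r_k})_{y_k,1}\in\mathcal O$. A subsequence would then converge to an element of $\mathcal S_x\cap\overline{\mathcal O}$.

Take $l\ge1/\eta_0$ and $F=F(\mathcal O,l)$. By \eqref{unseen}, $x$ is not in the closure of any member of $\mathcal B$. In particular $x\in F$. By disjointness, only finitely many members of $\mathcal B$ with radius above a given positive bound meet $B(x,1)$. Therefore
\begin{equation}\label{small}
\sup\{r:B(w,r)\in\mathcal B\text{ meets }B(x,t)\}\to0\quad\text{as }t\downarrow0,
\end{equation}
where the supremum of the empty set is $0$.

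Fix $K>0$ and suppose $x\exp tX_i\in B(w,r)\in\mathcal B$. If $|t|$ is small then $r\le\eta_K$ by \eqref{small}, so $|t|>Kr$ by \eqref{unseen}. The boundary of $B(w,r)$ is nonempty and lies in $F$. Hence $\dist(x\exp tX_i,F)\le2r\le2|t|/K$. As $K$ is arbitrary, this distance is $o(|t|)$.

Finally, choose $g=\lim_kf_{x,r_k}\in\Tan(f,x)$ and $y$ with $g_{y,1}\in\mathcal O$. For large $k$ we have $f_{x\delta_{r_k}y,\,r_k}\in\mathcal O$. So $B(x\delta_{r_k}y,r_k)$ meets some $B(w_k,r_k')\in\mathcal B$ with $r_k'\ge r_k/2$. Then $0<d(x,w_k)\le(2d(y)+3)r_k'$, and $r_k'\to0$ by \eqref{small}. Thus $F$ is porous at $x$.
\end{proof}

\subsection{Rigidity}

It remains to study the points where $\mathcal T_x\subset\overline{\mathcal S_x}$. They lead to the following notion.

\begin{definition}\label{dense}
Let $\Z$ be a family of real functions on $\G$ with a common Lipschitz constant. For $h\in\Z$, let $A_i(h)$ be the set of $y\in\G$ for which there are $h_k\in\Z$, $y_k\in\G$ and $t_k\in\R$ such that $h_k\to h$ locally uniformly, $y_k\to y$, and $h_k$ is constant on the cross centred at $y_k\exp(t_kX_i)$.

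We say that $\Z$ has \emph{dense crosses} if $A_1(h)\cup\dots\cup A_m(h)=\G$ for every $h\in\Z$.
\end{definition}

Each $A_i(h)$ is closed, by a diagonal argument, and $h$ is constant on $y\exp(\R X_i)$ for every $y\in A_i(h)$. The numbers $t_k$ may be unbounded, so the crosses can disappear in the limit and Lemma \ref{covered} does not apply. We will use the following lemma to transport information back from a distant cross.

\begin{lemma}\label{normal}
Let $u\colon\G\to\R$ be Lipschitz and suppose $u(y\exp tX_i)=u(y)$ for all $y$ and $t$. Then $u(yz)=u(y)$ for all $y\in\G$ and all $z$ in the normal subgroup generated by $\exp(\R X_i)$.
\end{lemma}

\begin{proof}
The mollifications $y\mapsto\int\psi(a)u(ay)\,da$ satisfy the same hypotheses, so we may assume that $u$ is smooth. Let $\mathfrak h=\{Z\in\mathfrak g:Zu\equiv0\}$. For $Z\in\mathfrak h$,
\[
u\big(y\exp(\tau e^{t\ad Z}X_j)\big)=u\big(y\exp(tZ)\exp(\tau X_j)\big).
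\]
Hence the polynomial $t\mapsto(e^{t\ad Z}X_j)u(y)$ is bounded, and its linear coefficient $[Z,X_j]u(y)$ vanishes. Thus $[\mathfrak h,V_1]\subset\mathfrak h$. Since $V_1$ generates $\mathfrak g$, the subspace $\mathfrak h$ is an ideal containing $X_i$, and $u$ is invariant under the normal subgroup $\exp\mathfrak h$.
\end{proof}

\begin{proposition}\label{rigidity}
Assume \eqref{condition}. If $\Z$ has dense crosses, then every $h\in\Z$ is constant.
\end{proposition}

\begin{proof}
Let $L$ be the common Lipschitz constant. We use induction on $s$.

First let $s=1$, so that $\G=\R^m$. If $h\in\Z$ is not constant, there are points $p_0,\dots,p_m$, on a line parallel to an axis, at which $h$ takes distinct values. Fix $\eps>0$ and put $h_{-1}=h$. For $a=0,\dots,m$ in turn, apply Definition \ref{dense} to $h_{a-1}$ and $p_a$. This gives $h_a\in\Z$, an index $i_a$, and points $y_a$ and $z_a\in y_a+\R X_{i_a}$ such that:
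\begin{itemize}
\item $|y_a-p_a|\le\eps$ and $h_a$ is constant on $z_a+\Gamma$;
\item $|h_a-h_{a-1}|\le\eps$ at all the points $p_b$ and $z_{a'}+p_b-p_{a'}$ with $0\le b\le m$ and $0\le a'<a$.
\end{itemize}
There are $a<b$ with $i_a=i_b$. The point $q=z_a+p_b-p_a$ lies on $z_a+\Gamma$ and within $2\eps$ of the line $y_b+\R X_{i_b}$. Therefore
\[
h_a(q)=h_a(y_a),\qquad|h_b(q)-h_b(y_b)|\le2L\eps,\qquad|h_a(q)-h_b(q)|\le m\eps.
\]
Also $|h_a(y_a)-h(p_a)|\le(L+m+1)\eps$, and likewise for $b$. Hence $|h(p_a)-h(p_b)|\le(4L+3m+2)\eps$, which is impossible for small $\eps$.

Now let $s\ge2$. Fix an index $i$ and a nonzero $c\in V_s$ which belongs to $[X_j,V_{s-1}]$ for every $j\neq i$. It suffices to show that every $h\in\Z$ is invariant under $\exp(\R c)$. Indeed, by \eqref{condition} the functions in $\Z$ then descend to $\G/\exp(V_s)$. There they form an $L$-Lipschitz family with dense crosses, and \eqref{condition} still holds.

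By a \emph{segment} we mean a set $\sigma=y\exp(Ic)$ with $I$ a compact interval. As $c$ is central, right translates of segments are segments. Call $\sigma$ \emph{active} for $h$ if the interval $h(\sigma)$ is not a single point. Let $\Omega_h$ be the set of $y$ such that $y\exp([-\eta,\eta]c)$ is active for all $\eta>0$. Then
\begin{equation}\label{levels}
h(\sigma)=h(\sigma\cap\Omega_h)\quad\text{for every active }\sigma.
\end{equation}
This is because each level set of $h|_\sigma$ is a proper closed subset of $\sigma$, and its relative boundary lies in $\Omega_h$.

\begin{claim}\label{one}
For every $h\in\Z$ we have $\Omega_h\subset A_i(h)$.
\end{claim}

\begin{proof}
Otherwise $\overline{\Omega_h}\setminus A_i(h)$ is nonempty and is covered by the closed sets $A_j(h)$, $j\neq i$. So there are $j\neq i$ and an open set $U$ with $\varnothing\neq\Omega_h\cap U\subset A_j(h)$. Choose an active segment $\sigma\subset U$ and $w\in V_{s-1}$ with $[X_j,w]=c$. For small $\theta>0$ the segment $\sigma'=\sigma\exp(\theta w)$ is active and lies in $U$.

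Let $y\in\sigma\cap\Omega_h$ and $y'\in\sigma'\cap\Omega_h$. Then $y^{-1}y'=\exp(\theta w+\tau c)$ for some $\tau$, and
\[
(y\exp tX_j)^{-1}(y'\exp tX_j)=\exp\big(\theta w+(\tau-t\theta)c\big).
\]
The function $h$ is constant on the $X_j$-lines through $y$ and through $y'$. Taking $t=\tau/\theta$ gives $|h(y)-h(y')|\le Ld(\exp\theta w)$. By \eqref{levels}, $h(\sigma)$ has length at most $2Ld(\exp\theta w)$. Letting $\theta\to0$ contradicts the fact that $\sigma$ is active.
\end{proof}

Let $N$ be the normal subgroup generated by $\exp(\R X_i)$.

\begin{claim}\label{two}
If $\sigma$ is active for $h\in\Z$, then $h(\sigma z)=h(\sigma)$ for all $z\in N$.
\end{claim}

\begin{proof}
By Claim \ref{one} and \eqref{levels}, every active segment $\sigma$ satisfies $h(\sigma)\subset h(\sigma\exp tX_i)$. The translated segment is then active, so the reverse inclusion holds as well. For a compact interval $I$ and $v\in\R$, define
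\[
u(y)=\dist\big(v,\ \R\setminus h(y\exp(Ic))\big).
\]
Since $c$ is central, the endpoints of $h(y\exp(Ic))$ are $L$-Lipschitz functions of $y$, and so is $u$. The function $u$ vanishes when $y\exp(Ic)$ is not active. It is therefore invariant under the flow of $X_i$ on all of $\G$, and Lemma \ref{normal} shows that it is invariant under $N$. As $v$ and $I$ are arbitrary, the intervals $h(\sigma)$ and $h(\sigma z)$ have the same nonempty interior.
\end{proof}

\begin{claim}\label{three}
If $\sigma$ is active for $h\in\Z$, then $h(\sigma\exp tX_j)=h(\sigma)$ for all $j$ and $t$.
\end{claim}

\begin{proof}
Put $v=\exp tX_j$ and assume first that $\sigma v$ is active. Let $y\in\sigma\cap\Omega_h$ and write $\sigma=y\exp(Ic)$ with $0\in I$. By Claim \ref{one} we can take $h_k,y_k,t_k$ as in Definition \ref{dense}, for the index $i$. Put $\sigma_k=y_k\exp(Ic)$ and $z_k=v^{-1}\exp(t_kX_i)v\in N$.

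The point $y_kvz_k=y_k\exp(t_kX_i)v$ lies on the same cross as $y_k$, and $h_k$ is constant on that cross. For large $k$ the segment $\sigma_kv$ is active for $h_k$. So Claim \ref{two}, applied to $h_k$, gives
\[
h_k(y_k)=h_k(y_kvz_k)\in h_k(\sigma_kvz_k)=h_k(\sigma_kv).
\]
In the limit, $h(y)\in h(\sigma v)$. By \eqref{levels} we get $h(\sigma)\subset h(\sigma v)$, and equality follows by symmetry.

Being active is an open condition. Hence the closed set of $t$ with $h(\sigma\exp tX_j)=h(\sigma)$ is also open, and so equals $\R$.
\end{proof}

By Claim \ref{three} and Lemma \ref{path}, an active segment satisfies $h(\sigma u)=h(\sigma)$ for all $u\in\G$, and hence $h(\sigma)=h(\G)$. But an active segment contains arbitrarily short active segments, whose images are arbitrarily short. So $h$ has no active segments. That is, $h$ is invariant under $\exp(\R c)$.
\end{proof}

\subsection{The characterization}

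\begin{theorem}\label{exact}
Assume \eqref{condition}. If $f$ is a Lipschitz map from $\G$ to a Carnot group, then $\Ex(f)$ is $\sigma$-obliquely porous. Moreover, the following are equivalent for $E\subset\G$:
\begin{enumerate}
\item $E$ is $\sigma$-obliquely porous;
\item $E\subset\bigcup_k\Ex(f_k)$ for a sequence of Lipschitz functions $f_k\colon\G\to\R$;
\item $E\subset\bigcup_k\Ex(f_k)$ for a sequence of Lipschitz maps from $\G$ to Carnot groups.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{easy}, (1) implies (2), and clearly (2) implies (3). Subsets of obliquely porous sets are obliquely porous, so it remains to prove the first assertion. By Lemma \ref{reduction} we may assume that $f$ is real valued and $1$-Lipschitz. By Proposition \ref{holes}, it suffices to show that $f$ is differentiable at each point $x$ where it has partial derivatives and $\mathcal T_x\subset\overline{\mathcal S_x}$.

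With $\ell$ as in \eqref{ell}, let $\Z$ consist of the functions
\[
u\mapsto(g-\ell)(wu)+b,\qquad g\in\Tan(f,x),\ w\in\G,\ b\in\R.
\]
They have a common Lipschitz constant. The family $\Z$ is invariant under composition with left translations and under $h\mapsto r^{-1}h\circ\delta_r$.

The function displayed above differs from $g_{w,1}-\ell$ by a constant. It is constant on the cross $w^{-1}\Gamma$, which meets the closed unit ball when $\dist(w,\Gamma)\le1$. So the inclusion $\mathcal T_x\subset\overline{\mathcal S_x}$ shows that every $h\in\Z$ is a locally uniform limit of members of $\Z$, each constant on a cross meeting the closed unit ball.

By the invariance of $\Z$, the same is true for any closed ball. Apply this to the balls with centre $y$ and radius $1/k$. A diagonal argument, followed by passing to a subsequence, shows that $y\in A_i(h)$ for some $i$. Thus $\Z$ has dense crosses.

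Proposition \ref{rigidity} now gives $\Tan(f,x)=\{\ell\}$, so $f$ is differentiable at $x$.
\end{proof}

\begin{remark}
Condition \eqref{condition} was used only in Proposition \ref{rigidity}, to reduce to a single direction in Claim \ref{one}. Theorem \ref{exact} therefore holds in any Carnot group in which all families with dense crosses consist of constants. We do not know whether every Carnot group has this property.
\end{remark}

\end{document}
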